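\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,colonequals}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcounter{nodenum}[section]
\renewcommand{\thenodenum}{\thesection.\arabic{nodenum}}
\newcommand{\node}[1]{\par\refstepcounter{nodenum}\vspace{1ex}\noindent(\thenodenum)\space\textbf{#1}}
\newcommand{\itnode}[1]{\par\vspace{1ex}\noindent\textit{#1}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\p}{\mathbb{P}^1}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\dR}{{\operatorname{dR}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tpi}{2\pi{\tt i}}
\newcommand{\coleq}{\colonequals}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
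\newcommand{\tp}{{\mathsf T}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\title{Computing the algebraic relations of 1-periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that takes finitely many $1$-periods and returns generators for the ideal of all polynomial relations between them over $\Qbar$. It decides equality, transcendence and algebraic independence in the whole field generated by $1$-periods, which contains N\'eron--Tate heights and the periods of K3 surfaces. The algorithm of Sert\"oz, Ouaknine and Worrell finds the linear relations. We show that, once a punctured marked curve is paired with its dual, only two further kinds occur: Riemann's bilinear relations and the relations given by Hodge classes on powers of the Jacobian. We compute the latter without assuming the Hodge conjecture. The proof uses two theorems from December 2026 preprints of OpenAI: the period conjecture for $1$-motives and the Mumford--Tate conjecture for abelian varieties.
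\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\node{} Kontsevich and Zagier asked whether equality of periods can be decided by an algorithm~\cite[Problem~1]{KZ}. Sert\"oz, Ouaknine and Worrell~\cite{SOW} answered this for $1$-periods, the integrals of algebraic differentials on curves, by computing all $\Qbar$-linear relations among any finite list of them. However, $1$-periods form a vector space and not a ring. Many identities between them, and many of the invariants built from them, involve products and quotients.

\node{} The oldest example is Legendre's identity
\[
K(k)E(k')+E(k)K(k')-K(k)K(k')=\pi/2, \qquad k^2+k'^2=1,
\]
between complete elliptic integrals. For most algebraic $k$, the five numbers in it are linearly independent, so a linear algorithm sees nothing. In this paper we compute all polynomial relations, of every degree, and certify that the list is complete.

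\node{} We use the input format of~\cite{SOW}. Fix $\Qbar\subset\C$. A \emph{$1$-period} is a number $\int_\gamma\omega$, where $\omega$ is a rational differential on a smooth projective curve $C/\Qbar$, and $\gamma$ is a $1$-chain that avoids the poles of $\omega$ and has boundary in $C(\Qbar)$. Curves need not be connected, and each component is given by a plane model. The chain may be given in any form that lets us approximate integrals along it.

\node{} The \emph{ideal of relations} of complex numbers $\alpha_1,\dots,\alpha_k$ is the prime ideal
\[
I(\alpha_1,\dots,\alpha_k)\coleq\{f\in\Qbar[z_1,\dots,z_k] : f(\alpha_1,\dots,\alpha_k)=0\}.
\]

\node{} We rely on the following two recent results. Here $\MT$ denotes the Mumford--Tate group.

\node{Theorem.}\label{thm:input} (OpenAI~\cite{OAI1,OAI2})
\begin{enumerate}[(a)]
\item For a $1$-motive $M$ over $\Qbar$, the field generated by the periods of $M$ has transcendence degree $\dim\MT(\H_1(M))$.
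\item For an abelian variety $A$ over a number field $K\subset\C$, the image of $\operatorname{Gal}(\Qbar/K)$ in $\GL(T_2A)$ is a $2$-adic Lie group of dimension $\dim\MT(\H_1(A))$.
\end{enumerate}

\node{} Part (a) is Grothendieck's period conjecture for $1$-motives. Part (b) is the Mumford--Tate conjecture at the prime $2$, combined with Bogomolov's openness theorem~\cite{Bog}. Both sources are preprints. We use them as black boxes, following the accounts in~\cite[\S8.1]{Diaz} and~\cite[\S4]{Xiang}. Part (b) is needed only to show that our algorithm stops, and part (a) only to show that it misses no relation. That every polynomial it returns is a true relation depends on neither.

\node{Main Theorem.}\label{thm:main} Given $1$-periods $\alpha_1,\dots,\alpha_k$, Algorithm~\eqref{alg} terminates and returns generators of $I(\alpha_1,\dots,\alpha_k)$.

\node{Corollary.}\label{cor:field} Let $\cF\subset\C$ be the field generated by all $1$-periods, with elements given as rational expressions in $1$-periods. The ideal of relations of any finite list in $\cF$ is computable. In particular, equality, transcendence and algebraic independence are decidable in $\cF$, and transcendence degrees are computable.

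\itnode{Proof.} Let $\beta_j=f_j(\alpha)/g_j(\alpha)$ with $\alpha=(\alpha_1,\dots,\alpha_k)$. To obtain $I(\beta_1,\dots,\beta_l)$, eliminate $z$ and $u$ from the ideal generated by $I(\alpha)$, the $g_j(z)y_j-f_j(z)$, and $u\prod_jg_j(z)-1$. The remaining questions are read off from a Gr\"obner basis. \hfill\qed

\node{Corollary.} The ideal of relations between finitely many N\'eron--Tate pairings of degree zero divisors on curves over number fields is computable. In particular, one can decide whether two canonical heights on Jacobians are equal, and whether the regulator of given points is transcendental.

\itnode{Proof.} Move the two divisors apart and write their pairing as a sum of local terms. The finite places contribute a computable rational combination of logarithms of primes~\cite{BHM}. At an infinite place the term is, up to a rational factor, the real part of an integral of the differential of the third kind with prescribed residues and purely imaginary periods. This differential is found by solving a linear system whose coefficients are real and imaginary parts of $1$-periods. The complex conjugate of a $1$-period is a $1$-period on the conjugate curve. Cramer's rule therefore gives an explicit element of $\cF$. \hfill\qed

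\node{Where the relations come from.} We enlarge the list $\alpha_1,\dots,\alpha_k$ to the full period matrix of a punctured marked curve $(C\setminus D,E)$ together with its dual $(C\setminus E,D)$. Theorem~\eqref{thm:structure} shows that, after inverting $\tpi$, the relations of this matrix are generated by
\begin{enumerate}[(i)]
\item its linear relations,
\item the bilinear relations between the curve and its dual,
\item the relations given by Hodge classes on powers of the Jacobian of $C$.
\end{enumerate}
Thus poles and endpoints, however many there are, create no essentially new relations of degree greater than two. The family (iii) is redundant if $C$ has total genus at most $3$, or if all of its components have genus at most $1$; see~\eqref{cor:lowgenus}.

\node{Technical framework.} The family (iii) presents two difficulties. A Hodge class cannot be confirmed numerically, and it is not known to come from an algebraic cycle. We turn Deligne's proof that such classes are absolute into a system of finite certificates, which also supply the exact de Rham coordinates of the class (\S\ref{sec:hodge}). We must then recognise when enough classes have been found. For this we compare the dimension of their stabiliser with the growth of the $2$-power division fields (\S\ref{sec:mt}).

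\node{K3 surfaces.} The same certificates apply in higher dimension. In \S\ref{sec:k3} we use them to rewrite any period of a K3 surface as an explicit element of $\cF$. Hence all algebraic relations among such periods and $1$-periods are computable.

\node{Limits.} We do not solve the problem of Kontsevich and Zagier for arbitrary periods, and we prove no new transcendence theorem. We give no bound on the running time. When the family (iii) is needed, the algorithm contains an exhaustive search and is not practical.

\subsection*{Connections to earlier work}

\node{} The linear relations were described by Huber and W\"ustholz~\cite{HW} and computed in~\cite{SOW}. We call the algorithm of~\cite{SOW} as a subroutine and use its model of the cohomology of curves throughout.

\node{} Andr\'e proved that the motivic Galois group of a $1$-motive is its Mumford--Tate group~\cite{And21}. Together with~\eqref{thm:input}(a), this shows that every polynomial relation between $1$-periods is motivic. One could then try to confirm a given relation by searching through all formal identities between periods of varieties. Such a search never shows that a list of relations is complete, so it does not decide transcendence or algebraic independence.

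\node{} The unipotent radical of the group of a $1$-motive was determined by Bertolin~\cite{Ber03,Ber26} and Jossen~\cite{Jos}, in terms of abelian subvarieties and biextensions. Lemma~\eqref{lem:skew} is a counterpart of their descriptions, phrased so that the answer is supplied by linear relations.

\node{} The geometry in \S\ref{sec:hodge} is due to Deligne~\cite{Del82} and Andr\'e~\cite{And92b,And96}, and that in \S\ref{sec:k3} follows Andr\'e's proof that K3 surfaces have abelian motives~\cite[\S7]{And96}. Running a search for classes against a Galois-theoretic bound is the method of Poonen, Testa and van Luijk for N\'eron--Severi groups~\cite{PTvL}; see also Simpson~\cite{Sim}. For quartic surfaces, Lairez and Sert\"oz~\cite{LS} gave separation bounds that test rational linear relations between the periods of the holomorphic form.

\section{The algorithm}

\node{Algorithm.}\label{alg} The steps below refer to constructions in the later sections.

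\node{Input.} Representations $(\gamma_i,\omega_i)_{C_i}$ of $1$-periods $\alpha_1,\dots,\alpha_k$.

\node{Output.} Generators of $I(\alpha_1,\dots,\alpha_k)$.

\node{}\label{step:setup} Let $C$ be the disjoint union of the $C_i$. Let $D$ be the set of poles of the $\omega_i$ with nonzero residue, and let $E$ be the support of the boundaries of the $\gamma_i$. Add a copy of $\p$ to $C$ and put its points $0,\infty$ into $D$. If all components are rational, also add an elliptic curve.

\node{} Compute bases for the homology and cohomology of $(C\setminus D,E)$ and of $(C\setminus E,D)$. They define an $n\times n$ period matrix $P$, see~\eqref{node:double}. Let $\bx$ be an $n\times n$ matrix of indeterminates. Reducing $\gamma_i$ and $\omega_i$ to these bases gives linear forms $\ell_i\in\Qbar[\bx]$ with $\ell_i(P)=\alpha_i$. Compute also the linear forms $t$ and $\bq$ of~\eqref{node:pureblock}.

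\node{} Compute the linear relations between the entries of $P$ by the main algorithm of~\cite{SOW}.

\node{} Compute the bilinear relations~\eqref{node:bilinear}.

\node{}\label{step:hodge} Compute a complete set of Hodge relations for $C$, by~\eqref{thm:mt}.

\node{} Let $\fa\subset\Qbar[\bx]$ be generated by these three families. Eliminate $\bx$ and $u$ from the ideal
\[
\fa+(ut-1,\ z_1-\ell_1,\ \dots,\ z_k-\ell_k)\subset\Qbar[\bx,u,z_1,\dots,z_k],
\]
and return generators of the result.

\itnode{Proof of the Main Theorem.} Step~\eqref{step:hodge} terminates by Theorem~\eqref{thm:mt}, and the other steps are finite computations. By Theorem~\eqref{thm:structure}, evaluation at $P$ embeds $\Qbar[\bx,t^{-1}]/\fa$ into $\C$. The output is the kernel of the map $z_i\mapsto\ell_i$ into this ring, which is $I(\alpha_1,\dots,\alpha_k)$. \hfill\qed

\section{A punctured marked curve and its dual}

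\node{} Let $C,D,E$ be as in~\eqref{step:setup}. Let $J$ be the Jacobian of $C$, that is, the product of the Jacobians of its components, and let $g=\dim J\ge1$.

\node{} We recall the model of~\cite[\S\S3--4]{SOW}. A class in $\H^1_\dR(C\setminus D,E)$ is represented by a pair $(\omega,a)$. Here $\omega$ is a rational differential that is regular on $E$ and has no residues outside $D$, and $a\colon E\to\Qbar$ is a function. Its period on a relative cycle $\gamma$ is $\int_\gamma\omega+a(\partial\gamma)$, which is a $1$-period. One can compute a $\Qbar$-basis of this cohomology and a $\Z$-basis of $\H_1(C\setminus D,E;\Z)$. One can also express given classes in these bases and approximate periods to any precision.

\node{The double.}\label{node:double} Put
\[
V_1=\H_1(C\setminus D,E;\Q),\qquad V_2=\H_1(C\setminus E,D;\Q),\qquad V=V_1\oplus V_2,\qquad n=\dim V.
\]
Let $P_1,P_2$ be the two period matrices, with rows indexed by forms and columns by cycles, and let $P=\diag(P_1,P_2)$. The mixed Hodge structure $V$ is $\H_1(M)$, where $M$ is the Jacobian $1$-motive of the disjoint union of the two punctured marked curves, and $P$ is a period matrix of $M$. The weight-graded pieces of $V$ are
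\[
\gr_0V\simeq\Q(0)^m,\qquad \gr_{-1}V=\H_1(C)^{\oplus2},\qquad \gr_{-2}V\simeq\Q(1)^m,
\]
with $m\ge1$ because of the added copy of $\p$.

\node{The residue pairing.} Let $(\omega,a)$ and $(\eta,b)$ represent classes on $(C\setminus D,E)$ and $(C\setminus E,D)$ respectively. At a point $x\notin D$, let $F_x$ be a local meromorphic primitive of $\omega$, normalised by $F_x(x)=-a(x)$ if $x\in E$. At a point $x\notin E$, let $G_x$ be a local meromorphic primitive of $\eta$, normalised by $G_x(x)=-b(x)$ if $x\in D$. Define
\[
\langle(\omega,a),(\eta,b)\rangle\coleq\sum_{x\notin D}\res_x(F_x\eta)-\sum_{x\in D}\res_x(G_x\omega).
\]
The free constants do not affect the residues. The result is an algebraic number, computed from finitely many Laurent expansions. Let $\Phi$ be the matrix of this pairing in our de Rham bases.

\node{} Poincar\'e--Lefschetz duality gives a perfect pairing
\[
\H^1(C\setminus D,E;\Z)\otimes\H^1(C\setminus E,D;\Z)\to\Z(-1),
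\]
which is a morphism of mixed Hodge structures; see~\cite[\S10]{Del74}. Let $S$ be its integer matrix in the bases dual to our homology bases.

\node{Proposition.}\label{prop:bilinear} We have $P_1SP_2^\tp=\tpi\,\Phi$.

\itnode{Proof.} Let $\Sigma$ consist of $D$, $E$ and the poles of $\omega$ and $\eta$. Choose small disjoint discs $\Delta_x$ around the points $x\in\Sigma$. Choose smooth functions $\rho_x$, compactly supported in $\Delta_x$ and equal to $1$ near $x$. Put
\[
\alpha=\omega-\sum_{x\in\Sigma\setminus D}\dd(\rho_xF_x),\qquad
\beta=\eta-\sum_{x\in\Sigma\setminus E}\dd(\rho_xG_x).
\]
The form $\alpha$ is smooth and closed on $C\setminus D$ and vanishes near $E$. By the normalisation of $F_x$, it has the same periods as $(\omega,a)$. The same holds for $\beta$, with $D$ and $E$ exchanged. The corresponding entry of $P_1SP_2^\tp$ is therefore $\int_C\alpha\wedge\beta$.

Outside the discs, $\alpha\wedge\beta=\omega\wedge\eta=0$. For $x\notin D$ we have $\alpha\wedge\beta=\dd((1-\rho_x)F_x\beta)$ on $\Delta_x$, and Stokes' theorem gives the contribution $\tpi\res_x(F_x\eta)$. For $x\in D$ we have $\alpha\wedge\beta=-\dd((1-\rho_x)G_x\alpha)$ on $\Delta_x$, which contributes $-\tpi\res_x(G_x\omega)$. \hfill\qed

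\node{The pure block.}\label{node:pureblock} Choose a basis $\eta_1,\dots,\eta_{2g}$ of $\H^1_\dR(C)$ consisting of differentials of the second kind that are regular on $E$. Choose closed cycles $\delta_1,\dots,\delta_{2g}$ on $C\setminus D$ that give a basis of $\H_1(C;\Z)$. Put $Q=(\int_{\delta_j}\eta_i)$. Expressing $(\eta_i,0)$ and $\delta_j$ in our bases gives a matrix $\bq(\bx)$ of linear forms with $\bq(P)=Q$. In the same way, $\dd z/z$ and the loop around $0$ on the added $\p$ give a linear form $t(\bx)$ with $t(P)=\tpi$.

\node{The bilinear relations.}\label{node:bilinear} Since $S$ has integer entries, we find it by approximating $\tpi\,P_1^{-1}\Phi(P_2^\tp)^{-1}$. Let $\bx_1,\bx_2$ be the diagonal blocks of $\bx$. The \emph{bilinear relations} are the entries of
\[
\bx_1S\bx_2^\tp-t(\bx)\,\Phi .
\]
They vanish at $P$ by Proposition~\eqref{prop:bilinear}.

\section{The relations between the periods of the double}

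\node{} In this section we find equations for the Mumford--Tate group of $V$, and deduce generators for the ideal $I(P)\subset\Qbar[\bx]$. No questions of effectivity arise.

\subsection*{The group and its enveloping algebra}

\node{} Let $G=\MT(V)\subset\GL(V)$. We use the following standard facts~\cite{And92a}. The group $G$ is connected. Its subrepresentations in $V^{\oplus n}$ are the sub-mixed Hodge structures. There is a cocharacter $w\colon\G_m\to G_\C$ that splits the weight filtration. Finally, $G$ surjects onto
\[
G_C\coleq\MT(\H_1(C)\oplus\Q(1))\subset\GL_{2g}\times\G_m .
\]

\node{} Let $R\subset\End(V)$ be the unital $\Q$-algebra generated by $\Lie G$. As $G$ is connected, $R_\C$ is the linear span of $G(\C)$. Linear properties of $G$ therefore pass to $R$. Every $r\in R$ is block diagonal, $r=\diag(r_1,r_2)$, and preserves the weight filtration. It acts by a scalar $a(r)$ on $\gr_0V$, by a scalar $b(r)$ on $\gr_{-2}V$, and by one and the same matrix $r_C$ on both copies of $\H_1(C)$. The maps $a$, $b$ and $r\mapsto r_C$ are algebra homomorphisms. On $G$ we have $a=1$, and the surjection to $G_C$ is $r\mapsto(r_C,b(r))$.

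\node{}\label{node:translate} The loop that defines $t$ lies in $W_{-2}V$. The cycles $\delta_j$ lie in $W_{-1}V$, and the forms $\eta_i$ vanish on $W_{-2}V$. Hence, for $r\in R_\C$,
\[
t(Pr)=\tpi\,b(r),\qquad \bq(Pr)=Qr_C .
\]

\node{Lemma.}\label{lem:linear} Let $L\subset\Mat_n(\Qbar)$ be the common kernel of the linear forms in $I(P)$. Then $L_\C\subset PR_\C$.

\itnode{Proof.} Identify $\End(V)$ with $V^{\oplus n}$ by taking columns, so that $G$ acts by left multiplication. The subspace $R$ is stable under this action, so it is a sub-mixed Hodge structure. By Deligne's equivalence~\cite[10.1.3]{Del74}, it is $\H_1(N)$ for a sub-$1$-motive $N$ of $M_\C^{n}$, up to isogeny. Such an $N$ is given by a sublattice and a semi-abelian subvariety. Semi-abelian subvarieties are rigid, so $N$ is defined over $\Qbar$.

The comparison isomorphism of $M^n$ is $r\mapsto Pr$. It carries $R_\C$ onto the complexified de Rham realisation of $N$. Thus the subspace $PR_\C$ is defined over $\Qbar$. It contains $P$, so it contains $L_\C$. \hfill\qed

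\node{The involution.}\label{node:involution} For a block diagonal matrix $r$, put
\[
r^\dagger\coleq\diag\bigl(Sr_2^\tp S^{-1},\ S^\tp r_1^\tp(S^\tp)^{-1}\bigr).
\]
This is an anti-automorphism of order two. For a scalar $c$, the equation $rr^\dagger=c$ is equivalent to $r_1Sr_2^\tp=cS$. Since $S$ comes from a morphism of Hodge structures, we have $r^\dagger=b(r)r^{-1}$ for $r\in G$. By linearity, $R^\dagger=R$, and for all $r\in R$,
\[
a(r^\dagger)=b(r),\qquad (r^\dagger)_C=r_C^*,
\]
where $*$ denotes the adjoint for the intersection form on $\H_1(C)$.

\subsection*{The unipotent radical}

\node{Lemma.}\label{lem:skew} If $x\in R_\C$ acts as zero on $\gr V_\C$, then $x-x^\dagger\in\Lie G_\C$.

\itnode{Proof.} Use $w$ to write $V_\C=V^0\oplus V^1\oplus V^2$, where $V^k$ has weight $-k$ and $w(s)$ acts on $V^k$ by $s^k$. Let $e_k\in R_\C$ be the projectors. From $w(s)^\dagger=s^2w(s)^{-1}$ we get $e_k^\dagger=e_{2-k}$.

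The Lie algebra is graded, $\Lie G_\C=\fg_0\oplus\fg_1\oplus\fg_2$, with $\fg_iV^k\subset V^{k+i}$. An element $y\in\fg_0$ kills $V^0$, acts on $V^2$ by the scalar $b(y)$, and satisfies $y^\dagger=b(y)-y$. An element $y\in\fg_1\oplus\fg_2$ satisfies $y^\dagger=-y$.

Put $U=\fg_1e_0$, a space of maps $V^0\to V^1$. Then $U^\dagger=e_2\fg_1$ consists of maps $V^1\to V^2$. For $y\in\fg_1$ and $u=ye_0$ we have $y=ye_0+e_2y=u-u^\dagger$. Hence
\begin{equation}\label{eq:g1}
\fg_1=\{u-u^\dagger : u\in U\}.
\end{equation}

Let $R_0$ be the unital algebra generated by $\fg_0$; it is stable under $\dagger$. For $y_0\in\fg_0$ and $y\in\fg_1$ we have $y_0ye_0=[y_0,y]e_0$, because $y_0e_0=0$. Thus $R_0U\subset U$, and taking adjoints gives $U^\dagger R_0\subset U^\dagger$. Moreover $U\fg_0=0$ and $\fg_2\fg_0=0$. We claim that
\begin{equation}\label{eq:R}
R_\C\subset R_0+U+U^\dagger+U^\dagger U+\fg_2,
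\end{equation}
where $U^\dagger U$ denotes the span of the products. The right hand side contains $1$, so it suffices to check that it is stable under left multiplication by $\Lie G_\C$.
\begin{itemize}
\item For the first summand, $\fg_0R_0\subset R_0$, $\ \fg_1R_0\subset U+U^\dagger$, and $\fg_2R_0\subset\fg_2$.
\item For the second, $\fg_0U\subset U$, $\ \fg_1U\subset U^\dagger U$, and $\fg_2U=0$.
\item The last three consist of maps with image in $V^2$. On these, $\fg_0$ acts by scalars and $\fg_1\oplus\fg_2$ acts by zero.
\end{itemize}
This proves~\eqref{eq:R}.

An element $x$ as in the statement has no component of degree zero, so it lies in the sum of the last four summands. We may treat each summand separately. For $x$ in $U$ or $U^\dagger$, use~\eqref{eq:g1}. For $x\in\fg_2$ we have $x-x^\dagger=2x$. For $x=u^\dagger v$ with $u,v\in U$,
\[
x-x^\dagger=u^\dagger v-v^\dagger u=-[u-u^\dagger,\,v-v^\dagger]\in[\fg_1,\fg_1].
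\]
This proves the lemma. \hfill\qed

\node{Proposition.}\label{prop:group} The group $G_\C$ is the closed subscheme $G'$ of $\GL(V_\C)$ defined by the conditions
\[
r\in R_\C,\qquad rr^\dagger=b(r),\qquad (r_C,b(r))\in G_{C}.
\]

\itnode{Proof.} These conditions define a subgroup scheme that contains $G_\C$. It is reduced, because we are in characteristic zero. So it suffices to show that every $r\in G'(\C)$ lies in $G(\C)$.

As $G$ surjects onto $G_C$, we may multiply $r$ by an element of $G(\C)$ and assume that $r_C=1$ and $b(r)=1$. Applying $a$ to $rr^\dagger=1$ gives $a(r)b(r)=1$, so $a(r)=1$. Thus $r$ is the identity on $\gr V_\C$. Its logarithm $x$ is a polynomial in $r$, so it lies in $R_\C$, and it is zero on $\gr V_\C$. Since $r^\dagger=r^{-1}$, we have $x^\dagger=-x$. Lemma~\eqref{lem:skew} gives $x\in\Lie G_\C$, and so $r=\exp x\in G(\C)$. \hfill\qed

\subsection*{Generators for the ideal}

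\node{Definition.}\label{def:complete} A \emph{complete set of Hodge relations} for $C$ is a finite set of polynomials over $\Qbar$, in the entries of a $2g\times2g$ matrix and one further variable, that defines the coset $(Q,\tpi)\cdot G_{C,\C}$ as a subscheme of $(\GL_{2g}\times\G_m)_\C$. We regard these as elements of $\Qbar[\bx]$ by substituting $\bq(\bx)$ and $t(\bx)$. We construct such a set in~\eqref{thm:mt}.

\node{Theorem.}\label{thm:structure} Let $\fa\subset\Qbar[\bx]$ be generated by the linear forms in $I(P)$, the bilinear relations, and a complete set of Hodge relations. Then
\[
I(P)=\{f : t^Nf\in\fa\text{ for some }N\ge0\}.
\]

\itnode{Proof.} The off-diagonal blocks of $\bx$ lie in $\fa$, and $S$ and $\Phi$ are invertible. Taking determinants in the bilinear relations shows that $\det\bx$ is congruent modulo $\fa$ to a nonzero constant times $t^{n/2}$. Hence $Y\coleq\Spec\Qbar[\bx,t^{-1}]/\fa$ is a closed subscheme of $\GL_{n}$ over $\Qbar$. It contains the Zariski closure $Z$ of $P$ in $\GL_n$ over $\Qbar$. We must show that $Y=Z$.

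Consider a point of $Y$ with values in a $\C$-algebra $B$. By Lemma~\eqref{lem:linear}, it has the form $Pr$ with $r\in R\otimes B$ invertible. By~\eqref{node:translate} and~\eqref{prop:bilinear}, the bilinear relations become $r_1Sr_2^\tp=b(r)S$, that is, $rr^\dagger=b(r)$. By~\eqref{node:translate} again, the Hodge relations become $(r_C,b(r))\in G_C(B)$. Proposition~\eqref{prop:group} now gives $r\in G(B)$.

We thus have closed immersions $Z_\C\subset Y_\C\subset PG_\C$. The last scheme is reduced and irreducible of dimension $\dim G$. By Theorem~\eqref{thm:input}(a), $\dim Z=\dim G$. So all three schemes coincide. \hfill\qed

\node{Corollary.}\label{cor:lowgenus} Suppose that the Hodge classes on all powers of $J$ are generated by divisor classes. Then the linear and bilinear relations alone generate $I(P)$ after inverting $t$. This applies if $g\le3$, and if $J$ is isogenous to a product of elliptic curves.

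\itnode{Proof.} Let $r\in R\otimes B$ be invertible, with $rr^\dagger=b(r)$. Then $r_C$ commutes with $\End(J)$, since this is a linear condition that holds on $G$. Also $r_Cr_C^*=b(r)$ by~\eqref{node:involution}. These two conditions define the Lefschetz group of $J$, which equals $G_C$ under our hypothesis~\cite[Proposition~4.8]{Mil}. The Hodge relations are therefore not needed in the preceding proof. The two examples are due to Moonen and Zarhin~\cite{MZ} and to Imai~\cite{Imai}. \hfill\qed

\node{Remark.} In these cases step~\eqref{step:hodge} can be skipped. The algorithm then consists of one call to~\cite{SOW}, a residue computation, and an elimination.

\section{Enumerating Hodge classes}\label{sec:hodge}

\node{} Let $X$ be a smooth projective variety over $\Qbar$ or $\C$, not necessarily connected. We call $\xi\in\H^{2p}_\dR(X)$ a \emph{Hodge class} if it has type $(p,p)$ and its periods on $\H_{2p}(X(\C);\Z)$ lie in $(\tpi)^p\Q$. It is \emph{integral} if these periods lie in $(\tpi)^p\Z$. First Chern classes are represented by the logarithmic differentials of transition functions, so they are integral Hodge classes.

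\node{Definition.}\label{def:derivable} Let $k$ be $\Qbar$ or $\C$. The \emph{derivable classes} over $k$ form the smallest collection of de Rham classes on smooth projective $k$-varieties that obeys the following rules.
\begin{enumerate}[(D1)]
\item The class $1$ and the first Chern classes of line bundles are derivable.
\item Sums and differences of derivable classes of the same degree are derivable, and so are cup products of derivable classes.
\item Pullbacks of derivable classes along morphisms are derivable.
\item Let $f\colon X'\to X$ be a generically finite surjection of degree $d$ between irreducible varieties. If $f^*\xi$ is derivable, then so is $d\xi$.
\item Let $\mathcal X\to T$ be smooth and projective, with $T$ smooth, connected and quasi-projective. Let $\Xi\in\H^{2p}_\dR(\mathcal X)$ and $s_0,s_1\in T(k)$. If $\Xi|_{\mathcal X_{s_0}}$ is derivable, then so is $\Xi|_{\mathcal X_{s_1}}$.
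\end{enumerate}

\node{Lemma.}\label{lem:sound} Every derivable class is an integral Hodge class.

\itnode{Proof.} This is clear for (D1)--(D3). For (D4), use $d\xi=f_*f^*\xi$. In (D5), the restrictions of $\Xi$ to the fibres form a flat section over the connected space $T(\C)$. If this section is integral at one point, it is integral everywhere. If it is also of type $(p,p)$ there, then it has that type everywhere, by the theorem of the fixed part~\cite[\S4.1]{Del71}. \hfill\qed

\node{Derivations.}\label{node:derivations} We represent a de Rham class by a cocycle in the \v{C}ech--de Rham complex of a finite affine cover~\cite{Gro}. Chern classes, products and pullbacks are explicit operations on cocycles. Two cocycles have the same class if and only if their difference on a common refinement is a coboundary.

A \emph{derivation} is a finite sequence of applications of (D1)--(D5). It lists equations for all the varieties and maps involved, the cocycles, and a bounding cochain for each equality of classes that it uses. Over $\Qbar$, the validity of a derivation is decidable. Indeed, it consists of identities between regular forms on affine varieties, together with conditions on smoothness, irreducibility and degrees, all of which are decided by elimination theory. We can therefore enumerate the valid derivations over $\Qbar$.

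\node{Proposition.}\label{prop:complete} Every Hodge class on a complex abelian variety has a nonzero integer multiple that is derivable over $\C$.

\itnode{Proof.} Call a Hodge class \emph{good} if it has such a multiple. Good classes are closed under $\Q$-linear combinations, products and pullbacks. In particular, goodness is invariant under isogeny.

Consider a smooth projective family as in (D5) and a flat section of $\H^{2p}$ of its fibres. The Leray spectral sequence degenerates, so the section comes from a class on the total space. This class is algebraic by Grothendieck's comparison theorem~\cite{Gro}. By (D5), a flat section that is good at one point is therefore good everywhere.

We now follow the three steps of Deligne's argument, as simplified by Andr\'e.

First, Hodge classes on a power of an elliptic curve are polynomials in divisor classes~\cite{Imai}, so they are good. An abelian variety of split Weil type is a fibre of a polarised abelian scheme over a smooth connected base, with two properties: the Weil classes extend to flat families of Hodge classes, and some fibre is isogenous to a power of an elliptic curve. See~\cite[proof of Theorem~4.8]{Del82} and~\cite[\S6.3]{And96}. Hence the Weil classes on such a variety are good.

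Second, every Hodge class on a CM abelian variety is a sum of pullbacks of Weil classes from varieties of split Weil type~\cite{And92b}. So it is good.

Third, every complex abelian variety is a fibre of a polarised abelian scheme over a smooth connected base, such that its Hodge classes extend to flat families of Hodge classes and some fibre has CM~\cite[Proposition~6.1]{Del82}. So all of its Hodge classes are good. \hfill\qed

\node{Spreading out.}\label{node:spread} A derivation over $\C$ involves finitely many complex numbers, so it is defined over a finitely generated $\Qbar$-algebra $\Lambda\subset\C$. The conditions for validity are constructible on $\Spec\Lambda$. After inverting one element of $\Lambda$, every homomorphism of $\Qbar$-algebras $\Lambda\to k$, with $k=\Qbar$ or $\C$, turns the derivation into a valid derivation over $k$. Data that were defined over $\Qbar$ are left unchanged.

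\node{Lemma.}\label{lem:descent} Let $X$ be defined over $\Qbar$ and let $\xi\in\H^{2p}_\dR(X_\C)$ be derivable over $\C$. Then $\xi$ lies in $\H^{2p}_\dR(X)$ and is derivable over $\Qbar$.

\itnode{Proof.} Choose cocycles $\theta_i$ over $\Qbar$ that give a basis of $\H^{2p}_\dR(X)$. End the derivation with the equality $\xi=\sum c_i\theta_i$, and spread it out, so that $c_i\in\Lambda$. By Lemma~\eqref{lem:sound}, the class $\sum c_i(s)\theta_i$ is integral for every $s\in(\Spec\Lambda)(\C)$. This space is connected, and the integral classes form a discrete set. So the functions $c_i$ are constant, which means that $c_i\in\Qbar$. Any $\Qbar$-point of $\Spec\Lambda$ now gives a derivation of $\xi$ itself. \hfill\qed

\section{Computing the Hodge relations of a curve}\label{sec:mt}

\subsection*{Upper bounds for the Mumford--Tate group}

\node{} A differential of the second kind is converted into a \v{C}ech--de Rham cocycle by taking local primitives of its polar parts~\cite[\S3]{SOW}. So for $I=(i_1,\dots,i_{2p})$ we have an explicit cocycle for the exterior product $\eta_I=\eta_{i_1}\boxtimes\dots\boxtimes\eta_{i_{2p}}$ on $C^{2p}$. By~\eqref{node:derivations}, we can list all derivable classes over $\Qbar$ of the form
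\[
\xi=\sum_Ic_I\eta_I\in\H^1_\dR(C)^{\otimes2p},\qquad c_I\in\Qbar,\quad p\ge1.
\]
Call them $\xi_1,\xi_2,\dots$. The list comes with the exact coefficients $c_I$.

\node{}\label{node:allhodge} Every Hodge class in $\H^1(C)^{\otimes2p}$ has a nonzero multiple in this list. Indeed, an Abel--Jacobi map $C\to J$ induces an isomorphism on $\H^1$, so the class is the pullback of a Hodge class on $J^{2p}$. Now apply Proposition~\eqref{prop:complete}, rule (D3) and Lemma~\eqref{lem:descent}.

\node{} Let $\xi$ be in the list and let $\mathbf j=(j_1,\dots,j_{2p})$. By Lemma~\eqref{lem:sound}, the number
\[
m_{\mathbf j}\coleq(\tpi)^{-p}\sum_Ic_I\,Q_{i_1j_1}\cdots Q_{i_{2p}j_{2p}}
\]
is an integer, so we find it by approximation. The \emph{relations of $\xi$} are the polynomials
\begin{equation}\label{eq:hodge}
\sum_Ic_I\,y_{i_1j_1}\cdots y_{i_{2p}j_{2p}}-m_{\mathbf j}\,\tau^p
\end{equation}
in a matrix $(y_{ij})$ and a variable $\tau$, one for each $\mathbf j$. They vanish at $(Q,\tpi)$.

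\node{}\label{node:stab} View $m=(m_{\mathbf j})$ as a multilinear form on $\H_1(C;\Q)$. Substituting $y=Qh$ and $\tau=\tpi\,c$ turns~\eqref{eq:hodge} into the equation
\[
m(h\,\cdot\,,\dots,h\,\cdot\,)=c^p\,m .
\]
This equation defines the stabiliser of the Hodge class $\xi$ in $\GL_{2g}\times\G_m$. Let $H_\nu$ be the intersection of the stabilisers of $\xi_1,\dots,\xi_\nu$. It is an explicit algebraic group over $\Q$, and the relations of $\xi_1,\dots,\xi_\nu$ define the coset $(Q,\tpi)\cdot H_{\nu,\C}$.

\node{Lemma.}\label{lem:upper} We have $G_C\subset H_\nu$ for all $\nu$, with equality for all large $\nu$.

\itnode{Proof.} The group $G_C$ is the stabiliser of all Hodge classes in the tensor constructions on $\H_1(C)$, $\H^1(C)$ and $\Q(\pm1)$~\cite[Proposition~3.4]{Del82}. The intersection form is such a class, and it identifies $\H_1(C)$ with $\H^1(C)(1)$. So it suffices to use the Hodge classes in the spaces $\H^1(C)^{\otimes2p}(p)$. By Lemma~\eqref{lem:sound} and~\eqref{node:allhodge}, $G_C=\bigcap_\nu H_\nu$. A descending chain of algebraic groups is eventually constant. \hfill\qed

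\subsection*{Lower bounds for the Mumford--Tate group}

\node{} Let $K$ be a number field over which all components of $C$ are defined. Put $K_\nu=K(J[2^\nu])$ and
\[
d_\nu\coleq\log_2[K_{\nu+1}:K_\nu].
\]

\node{} These numbers are computable by divisor arithmetic. Enumerate the divisors on $C$ that have degree zero on each component. Use Riemann--Roch spaces to test which of them are killed by $2^\nu$ and which are linearly equivalent. Stop when $2^{2g\nu}$ distinct torsion classes have been found. Choose a Galois extension of $K$ that contains the coordinates of all points involved. Further tests of linear equivalence give the action of its Galois group on $J[2^\nu]$. The order of the image of this action is $[K_\nu:K]$.

\node{Lemma.}\label{lem:lower} For $\nu\ge2$ we have $d_\nu\le\dim G_C$, with equality for all large $\nu$.

\itnode{Proof.} Let $\cG\subset\GL_{2g}(\Z_2)$ be the image of the Galois group acting on $T_2J$. Let $\cG_\nu$ be the subgroup of elements congruent to $1$ modulo $2^\nu$. The map $1+2^\nu x\mapsto x\bmod2$ identifies $\cG_\nu/\cG_{\nu+1}$ with a subspace $L_\nu\subset\Mat_{2g}(\mathbb F_2)$ of dimension $d_\nu$. For $\nu\ge2$,
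\[
(1+2^\nu x)^2\equiv1+2^{\nu+1}x\pmod{2^{\nu+2}},
\]
so $L_\nu\subset L_{\nu+1}$. Thus $d_\nu$ is non-decreasing.

For large $\nu$, the group $\cG_\nu$ is the exponential of $\Lie\cG\cap2^\nu\Mat_{2g}(\Z_2)$, and so $d_\nu=\dim\cG$. Since $g\ge1$, the projection $G_C\to\MT(\H_1(J))$ is an isomorphism. The inequality $\dim\cG\le\dim G_C$ is classical~\cite{Del82}, and equality is Theorem~\eqref{thm:input}(b). \hfill\qed

\subsection*{The stopping rule}

\node{Theorem.}\label{thm:mt} There is an algorithm that computes $G_C$ and a complete set of Hodge relations for $C$.

\itnode{Proof.} For $\nu=2,3,\dots$ compute $H_\nu$ and $d_\nu$. Stop when $H_\nu$ is connected and $\dim H_\nu=d_\nu$. Both conditions are decidable from the equations of $H_\nu$. Return $H_\nu$ and the relations of $\xi_1,\dots,\xi_\nu$.

At every stage, $d_\nu\le\dim G_C\le\dim H_\nu$. So when the algorithm stops, $G_C$ is a closed subgroup of full dimension in the connected group $H_\nu$, and the two are equal. By~\eqref{node:stab}, the relations returned are then complete in the sense of~\eqref{def:complete}. The algorithm does stop, by Lemmas~\eqref{lem:upper} and~\eqref{lem:lower}, because $G_C$ is connected. \hfill\qed

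\section{Periods of K3 surfaces}\label{sec:k3}

\node{} Let $X$ be a projective K3 surface over $\Qbar$. A \emph{period of $X$} is a number $\int_\gamma\omega$ with $\gamma\in\H_2(X(\C);\Z)$ and $\omega\in\H^2_\dR(X)$. The class $\omega$ is given by a cocycle. The cycle $\gamma$ may be given in any form that lets us approximate the periods of cocycles on it.

\node{Theorem.}\label{thm:k3} There is an algorithm that rewrites a given period of a K3 surface as a rational expression in $1$-periods. Consequently, the ideal of relations between finitely many periods of K3 surfaces and elements of $\cF$ is computable.

\node{Lemma.}\label{lem:k3} There are a curve $C/\Qbar$ and a derivable class on $X\times C\times C$ of the form
\[
\kappa=\sum_{i=1}^{22}\omega_i\boxtimes\theta_i,
\]
where the $\omega_i$ are a basis of $\H^2_\dR(X)$ and the $\theta_i\in\H^1_\dR(C)^{\otimes2}$ are linearly independent.

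\itnode{Proof.} We work first over $\C$ and choose a polarisation on $X$. The Kuga--Satake construction in families~\cite[\S6]{Del72},~\cite[Chapters~4 and~6]{Huy} provides the following data over a smooth connected quasi-projective base $T$: a polarised family $\mathcal X\to T$ with $X$ as a fibre, a polarised abelian scheme $\mathcal A\to T$, and a flat embedding of Hodge structures of the primitive part of $\H^2(\mathcal X_s)$ into $\H^1(\mathcal A_s)^{\otimes2}$. We may take $T$ to dominate the moduli space of polarised K3 surfaces at $X$. Kummer surfaces are dense there~\cite{PSS}, so some fibre $\mathcal X_{s_0}$ is a Kummer surface.

Multiply $\mathcal A$ by a constant elliptic curve, and send the polarisation class to the intersection form of that curve. This extends the embedding to all of $\H^2$. By Poincar\'e duality, the embedding is a flat family of Hodge classes $\kappa_s$ on $\mathcal X_s\times\mathcal A_s^2$.

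There is a morphism $\widetilde B\to\mathcal X_{s_0}$ of degree two, where $\widetilde B$ is an abelian surface $B$ blown up in sixteen points. The cohomology of $\widetilde B$ is the sum of that of $B$ and the span of the exceptional curves. So every Hodge class on $\widetilde B\times\mathcal A_{s_0}^2$ is a combination of a Hodge class from $B\times\mathcal A_{s_0}^2$ and products of exceptional classes with Hodge classes from $\mathcal A_{s_0}^2$. It has a nonzero derivable multiple by Proposition~\eqref{prop:complete}. By (D4), the same holds for $\kappa_{s_0}$. By (D5), it holds for every $\kappa_s$.

Now take $s$ with $\mathcal X_s=X_\C$. Let $C\subset\mathcal A_s$ be a smooth complete intersection curve, so that $\H^1(\mathcal A_s)\to\H^1(C)$ is injective. Pulling back gives a derivable class of the required form over $\C$, where we may take the $\omega_i$ to be defined over $\Qbar$. Spread out its derivation as in~\eqref{node:spread}. The relative de Rham cohomology of the resulting family of curves is locally free and commutes with base change. So linear independence of the $\theta_i$ is an open condition on $\Spec\Lambda$. Specialise to a $\Qbar$-point where it holds. \hfill\qed

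\itnode{Proof of Theorem~\ref{thm:k3}.} Search through curves $C$ and derivations over $\Qbar$ for a derivable class $\kappa=\sum\omega_i\boxtimes\theta_i$ with the following properties. The $\theta_i$ are linearly independent, explicit combinations of the $\eta_j\boxtimes\eta_l$, and the search also supplies an equality of classes $\omega=\sum c_i\omega_i$ with $c_i\in\Qbar$. By Lemma~\eqref{lem:k3}, the search ends.

Since $\kappa$ is integral, there are integers $m_{jl}$ with
\[
\sum_i\Bigl(\int_\gamma\omega_i\Bigr)\Bigl(\int_{\delta_j\times\delta_l}\theta_i\Bigr)=(\tpi)^2\,m_{jl},\qquad 1\le j,l\le2g .
\]
We find them by approximation. The matrix $Q\otimes Q$ is invertible and the $\theta_i$ are independent. Multiplying by $(Q\otimes Q)^{-1}$ and solving a linear system over $\Qbar$ therefore expresses each $\int_\gamma\omega_i$, and hence $\int_\gamma\omega$, as an explicit rational function of $\tpi$ and the entries of $Q$. The last assertion of the theorem follows from Corollary~\eqref{cor:field}. \hfill\qed

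\end{document}
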